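\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,bbm}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\VA}{\mathrm{VA}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title[Vertex operator algebras of $3C$-pure type]{The classification of vertex operator algebras of $3C$-pure type and their embedding into the Moonshine VOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

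\begin{document}

\begin{abstract}
Chen and Lam determined the Griess algebra of $3C$-pure type for the group $3^2{:}2$ and constructed a vertex operator algebra $W$ which realizes it. We prove that, in an arbitrary complex vertex algebra, a closed set of Ising vectors of $3C$-pure type has $1$, $3$ or $9$ elements and generates $L(\frac12,0)$, $U_{3C}$ or $W$. No positivity or simplicity is assumed. When commuting pairs are allowed and the Miyamoto group has a nontrivial normal $3$-subgroup, we obtain an ADE classification by simple current extensions of parafermion VOA of level $9$. We also show that, contrary to an assertion of Chen and Lam, $W$ is a subVOA of the Moonshine VOA.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{Ising vector} is a Virasoro vector which generates the simple Virasoro vertex operator algebra (VOA) $L(\frac12,0)$. Miyamoto \cite{Mi} attached an automorphism $\tau_e$ with $\tau_e^2=1$ to every Ising vector $e$. For the Moonshine VOA $V^\natural$, the map $e\mapsto\tau_e$ is a bijection onto the class $2A$ of the Monster \cite{M,Ho}. Sakuma \cite{Sa} proved that two Ising vectors in a positive definite VOA of moonshine type generate one of nine Griess algebras, namely those of the VOA $U_{1A},\dots,U_{3C}$ of \cite{LYY,LYY2}. His theorem is the origin of Ivanov's Majorana representations \cite{Iva}. It is harder to determine the whole subVOA generated by a set of Ising vectors. This was done for $3A$-pairs in \cite{SY}, for $3C$- and $5A$-pairs in \cite{DZ,Zh}, and for Ising vectors of $\sigma$-type in \cite{JLY}.

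Chen and Lam \cite{CL1} considered nine Ising vectors, any two of which generate $U_{3C}$, with Miyamoto group $3^2{:}2$. Working in a positive definite VOA of moonshine type, they proved that the Griess algebra of these vectors is unique. They also constructed one example $W\subset V_{E_8^3}$ and decomposed it over the parafermion VOA $K(sl_3,9)$. Examples which contain commuting pairs as well were given in \cite{CL2}. Two questions remain. Does every such set of nine vectors generate $W$? Which other groups, for instance $3^n{:}2$, have a realization of $3C$-pure type?

In this article we answer both questions, with no hypothesis on the ambient algebra. Call a nonempty set of Ising vectors a \emph{system} if it is stable under its Miyamoto involutions and any two of its members either commute or form a $3C$-pair. Call it \emph{$3C$-pure} if no two members commute (see Definition \ref{system}).

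\begin{thm}\label{A}
A $3C$-pure system in a complex vertex algebra has $1$, $3$ or $9$ elements. The subalgebra which it generates is isomorphic to $L(\frac12,0)$, $U_{3C}$ or $W$, respectively. In particular, $3^n{:}2$ is the Miyamoto group of a $3C$-pure system if and only if $n\le2$.
\end{thm}

The VOA $U_{3C}$ and $W$ are the first two members of a series. Let $R$ be an irreducible simply laced root system of rank $n$, with root lattice $Q$, Lie algebra $\g$ and Coxeter number $h^\vee$. We shall obtain a simple current extension
\begin{equation}\label{WR}
W(R)=\bigoplus_{\lambda\in Q/3Q}K_\g(0,3\lambda)
\end{equation}
of the parafermion VOA $K(\g,9)$. Its central charge is $8nh^\vee/(h^\vee+9)$.

\begin{thm}\label{B}
Let $E$ be a finite connected system in a complex vertex algebra, and suppose that its Miyamoto group has a nontrivial normal $3$-subgroup. Then $E$ generates a VOA isomorphic to $W(R)$ for some $R$, and the group is $(Q/(Q\cap3Q^*)){:}\mathrm{Weyl}(R)$. Every $R$ occurs.
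\end{thm}

Systems whose group has no nontrivial normal $3$-subgroup are not treated here.

The Monster has no subgroup $3^2{:}2$ whose elements of order $3$ all lie in $3C$, and it is inferred in \cite[Introduction]{CL1} that $W$ does not embed into $V^\natural$. However, on a larger VOA the nine involutions may generate a central extension of $3^2{:}2$. This does happen in $V^\natural$.

\begin{thm}\label{C}
The VOA $W(R)$ is isomorphic to a subVOA of $V^\natural$ if and only if $R=A_1$ or $A_2$. In particular, $W$ embeds into $V^\natural$, and the Majorana representation of $3^2{:}2$ of $3C$-pure type is a subalgebra of the Monster Griess algebra.
\end{thm}

The proofs of Theorems \ref{A} and \ref{B} start from the copy of $K(sl_2,9)$ inside each $3C$-algebra. It is a classical idea that affine currents can be recovered from parafermions and free bosons \cite{LW,ZF,DL}. The difficulty here is to do so for several noncommuting parafermion subalgebras of an unknown vertex algebra. We tensor with a lattice VOA and adjoin the currents one root at a time. The Griess algebra then forces the Serre relations. The group $3^3{:}2$ is excluded because it would produce a $K(sl_3,9)$-module which does not exist. This last step is similar in spirit to Matsuo's exclusion of $3^2{:}2$ for Ising vectors of $\sigma$-type \cite{Ma}.

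The article is organized as follows. Section 2 collects the facts we need on parafermion VOA and the $3C$-algebra. Section 3 contains the computations in the Griess algebra. In Section 4 we construct the affine VOA $L_{\hat\g}(9,0)$ from a system, and in Section 5 we deduce the uniqueness of the VOA. The classification is carried out in Section 6. In Section 7 we realize all $W(R)$ in lattice VOA and embed $W$ into $V^\natural$.

\section{Preliminary}

All vertex algebras are over $\C$, and $T$ denotes the translation operator. We write $\VA(S)$ for the subalgebra generated by $S$ and put $\xi=e^{2\pi\sqrt{-1}/3}$. Two vectors $u,v$ \emph{commute} if $u_mv=0$ for all $m\ge0$. For subspaces $M,N$, let $M\cdot N$ be the span of all $u_mv$ with $u\in M$, $v\in N$, $m\in\Z$. This product is commutative and associative on $T$-stable subspaces \cite[Section 4.5]{LL}.

Let $A$ be a VOA and let $v$ be a vector in a weak $A$-module with $L(-1)v=0$. Then $a_mv=0$ for $a\in A$ and $m\geq0$, and $a\mapsto a_{-1}v$ is a module homomorphism \cite[Section 4.7]{LL}. We use this fact without further reference.

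A VOA is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. In that case every weak module is a direct sum of irreducible ordinary modules, and the fusion rules are finite \cite{ABD}. The next lemma uses a standard argument (cf.\ \cite[Section 2]{ADL}).

\begin{lem}\label{dec}
Let $A$ be a strongly rational VOA which is a vertex subalgebra of a vertex algebra $X$. Let $M^1,M^2\subset X$ and $M^3$ be irreducible $A$-modules of lowest weights $h_1,h_2,h_3$, and let $p:X\to M^3$ be an $A$-homomorphism. Then
\[
pY(u,z)v=\sum_a f_a(z)\mathcal Y_a(u,z)v\qquad(u\in M^1,\ v\in M^2),
\]
where $\{\mathcal Y_a\}$ is a basis of the intertwining operators of type $\binom{M^3}{M^1\,M^2}$ and $f_a\in z^{h_1+h_2-h_3}\C((z))$.
\end{lem}

\begin{proof}
Grade $M^i$ by $\deg=L(0)-h_i$. For $r\in\Z$ and homogeneous $u,v$, define $I_r(u,z)v$ by keeping, in the coefficient of $z^k$ in $pY(u,z)v$, only the component of degree $\deg u+\deg v+k-r$. The Jacobi identity with one argument in $A$ is homogeneous, so it holds for each $I_r$. In particular,
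\[
[L(0),I_r(u,z)]=I_r(L(0)u,z)+zI_r(L(-1)u,z).
\]
This is the $L(-1)$-derivative property for $z^{h_3-h_1-h_2-r}I_r$, which is therefore an intertwining operator.

For fixed $u,v,d$, the component of degree $d$ of $I_r(u,z)v$ vanishes for $r\ll0$. Since the fusion rule is finite, finitely many triples $(u,v,d)$ detect every nonzero intertwining operator. Hence $I_r=0$ for $r\ll0$, and we may sum over $r$.
\end{proof}

Consequently, every grading of the fusion rules of $A$ by an abelian group gives a grading of the vertex algebra $X$. In particular, the Miyamoto involution $\tau_e$ of an Ising vector is an automorphism of any vertex algebra containing $e$. It acts as $-1$ on the copies of $L(\frac12,\frac1{16})$ and as $1$ on the other irreducible $\VA(e)$-submodules.

\subsection{Parafermion VOA}
Let $R,Q,\g,h^\vee$ be as in the introduction, and let $\h$ be a Cartan subalgebra. For a dominant weight $\mu$ of level $9$ and $\lambda\in\mu+Q$, put
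\[
K_\g(\mu,\lambda)=\{v\in L_{\hat\g}(9,\mu)\mid h(m)v=\delta_{m,0}\lambda(h)v\text{ for }h\in\h,\ m\ge0\}.
\]
The parafermion VOA is $K_\g=K(\g,9)=K_\g(0,0)$.

\begin{thm}[\cite{ArLY,DR,ADJR}]\label{para}
The VOA $K_\g$ is strongly rational. The modules $K_\g(\mu,\lambda)$ are irreducible, they depend only on $\mu$ and $\lambda+9Q$ up to isomorphism, and they exhaust the irreducible modules. The modules $K_\g(0,\lambda)$, $\lambda\in Q/9Q$, are pairwise inequivalent. Moreover,
\[
K_\g(\mu_1,\lambda_1)\boxtimes K_\g(\mu_2,\lambda_2)=\bigoplus_\mu N_{\mu_1,\mu_2}^{\mu}K_\g(\mu,\lambda_1+\lambda_2),
\]
where $N_{\mu_1,\mu_2}^\mu$ are the fusion rules of $L_{\hat\g}(9,0)$.
\end{thm}

For $\g=sl_2$ we write $K=K(sl_2,9)$ and identify weights with integers. The affine modules are $L(9,i)$, $0\le i\le9$, and we put $M^i_m=K_{sl_2}(i,m)$ for $m\equiv i \pmod 2$. All isomorphisms among these modules are generated by $M^i_m\cong M^{9-i}_{m+9}$ \cite{ADJR}. The group $\mathrm{Aut}\,K$ has order $2$, and its generator interchanges $M^i_m$ and $M^i_{-m}$ \cite{DLWY}.

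\begin{df}
The \emph{charge} of $M^i_m$ is the class of $m$ in $\Z_9$. By Lemma \ref{dec}, a vertex algebra containing $K$ is graded by the charge.
\end{df}

\begin{lem}\label{weights}
In a weak $K$-module, an $L(0)$-eigenvector with eigenvalue $\frac4{99}$ has only components of charge $\pm1$. One with eigenvalue $\frac1{11}$ has only components of charge $\pm6$.
\end{lem}

\begin{proof}
Every irreducible module is isomorphic to some $M^{2s}_{2r}$ with $0\le s\le4$ and $|r|\le4$. Its weights $t$ satisfy $99t\in 9s(s+1)-11r^2+99\Z_{\ge0}$. If $99t=4$, then $r^2\equiv7\pmod 9$, so $2r=\pm8$. If $99t=9$, then $s=3$ and $r\in\{0,\pm3\}$. Here $r=0$ would give $t\ge\frac{12}{11}$.
\end{proof}

For $\al\in R$, the corresponding $sl_2$-triple generates a copy of $L_{\widehat{sl}_2}(9,0)$ in $L_{\hat\g}(9,0)$. Let $P_\al\cong K$ be its parafermion subalgebra and $\om_\al$ the conformal vector of $P_\al$. Then $P_\al\subset K_\g$, and $K_\g(\mu,\lambda)$ has charge $(\lambda,\al)$ for $P_\al$. By the Sugawara formula, the conformal vector of $K_\g$ is
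\begin{equation}\label{omK}
\om=\frac{11}{h^\vee+9}\sum_{\al>0}\om_\al ,
\end{equation}
and $\om-\om_\al$ commutes with this copy of $L_{\widehat{sl}_2}(9,0)$.

\subsection{$3C$-algebra}
We use the following facts from \cite{LYY} and \cite[Section 3.9]{LYY2}.

\begin{lem}\label{3C}
Let $U=U_{3C}$.
\begin{enumerate}
\item $U$ is simple, $U_1=0$, and $U_2$ has a basis of Ising vectors $e^0,e^1,e^2$, any two of which generate $U$. The conformal vector is $\frac{32}{33}(e^0+e^1+e^2)$.
\item For $\{i,j,k\}=\{0,1,2\}$ we have $(e^i)_1e^j=\frac1{32}(e^i+e^j-e^k)$, $\la e^i,e^j\ra=2^{-8}$ and $\tau_{e^i}e^j=e^k$. Moreover, $\mathrm{Aut}\,U\cong S_3$.
\item $U=K\oplus M^0_6\oplus M^0_{-6}$ is a $\Z_3$-graded simple current extension of $K$.
\end{enumerate}
\end{lem}

The automorphisms defined by the $\Z_3$-grading permute the $e^i$ cyclically. We number the $e^i$ so that $y^\pm=\sum_i\xi^{\pm i}e^i$ lies in $M^0_{\pm6}$. Then
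\begin{equation}\label{yy}
(y^\pm)_1y^\pm=\tfrac{15}8y^\mp,\qquad (y^+)_1y^-=\tfrac{63}{32}(e^0+e^1+e^2),
\end{equation}
so $y^+$ and $y^-$ generate $U$. The involution $\tau_{e^0}$ interchanges $M^0_6$ and $M^0_{-6}$. Hence it restricts to the nontrivial automorphism of $K$.

\begin{rem}\label{pos}
Let $e,f$ be Ising vectors in a real VOA of moonshine type with a positive definite invariant form. If $\la e,f\ra=2^{-8}$ and $\tau_e\tau_f$ has order $3$, then the complex VOA generated by $e$ and $f$ is isomorphic to $U$ \cite{Sa,Zh,DZ}. Hence the Ising vectors considered in \cite[Section 3]{CL1} form a $3C$-pure system in the sense below.
\end{rem}

\section{Systems of Ising vectors and their Griess algebras}

In this section we fix the terminology and derive from Lemma \ref{3C} the relations between parallel lines.

\begin{df}\label{system}
A nonempty set $E$ of Ising vectors in a vertex algebra is a \emph{system} if any two distinct $e,f\in E$ either commute or are \emph{adjacent}. Adjacency means that there is an embedding of $U$ which sends $e^0,e^1$ to $e,f$ and sends $e^2$ to an element $e\circ f$ of $E$. The set $\{e,f,e\circ f\}$ is then called a \emph{line}.

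The system is \emph{connected} if its adjacency graph is connected, and \emph{$3C$-pure} if this graph is complete. Its \emph{Miyamoto group} is the group of permutations of $E$ generated by the $\tau_e$, $e\in E$.
\end{df}

A \emph{plane} is a $3C$-pure system with nine elements. With its lines, it is an affine plane over $\F_3$. Two lines are \emph{parallel} if they are disjoint and lie in a plane. They are \emph{orthogonal} if each element of one commutes with each element of the other.

\begin{nota}
For a line $\ell$, put $U_\ell=\VA(\ell)$ and $\om_\ell=\frac{32}{33}\sum_{e\in\ell}e$. Let $K_\ell=\iota(K)$, where $\iota:U\to U_\ell$ is an isomorphism sending $\{e^0,e^1,e^2\}$ to $\ell$. The subalgebra $K_\ell$ does not depend on $\iota$. Replacing $\iota$ by $\iota\tau_{e^0}$ changes the sign of all charges for $K_\ell$.
\end{nota}

\begin{df}
A system $E$ is \emph{of type $R$} if it is a disjoint union of lines $\ell_\al=\ell_{-\al}$, one for each pair of roots $\pm\al$, such that
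\begin{enumerate}
\item $\ell_\al$ and $\ell_\be$ are orthogonal if $(\al,\be)=0$;
\item $\ell_\al\cup\ell_\be\cup\ell_{\al+\be}$ is a plane if $(\al,\be)=-1$.
\end{enumerate}
Thus a line is of type $A_1$ and a plane is of type $A_2$.
\end{df}

\begin{lem}\label{omE}
Let $E$ be of type $R$ and put
\[
\om_E=\frac{32}{3(h^\vee+9)}\sum_{e\in E}e=\frac{11}{h^\vee+9}\sum_{\al>0}\om_{\ell_\al}.
\]
Then $\om_E-\om_\ell$ commutes with $U_\ell$ for every line $\ell$. In particular, $(\om_E)_1e=2e$ for $e\in E$, and $(\om_E)_0=T$ on $\VA(E)$.
\end{lem}

\begin{proof}
A root lies in $h^\vee-2$ subsystems of type $A_2$, so each $e\in E$ lies on $3h^\vee-5$ lines. Therefore
\[
\sum_{f\in E}f=\frac{3(h^\vee+9)}{32}\,e+\frac{33}{32}\sum_{\ell\ni e}(\om_\ell-e)+\sum_{f\text{ commutes with }e}f.
\]
Each $\om_\ell-e$ commutes with $e$. Hence so do $\om_E-e$ and $\om_E-\om_\ell$ for $\ell\ni e$. The derivations $(\om_E)_0$ and $T$ thus agree on $E$, and so on $\VA(E)$.
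\end{proof}

\begin{lem}\label{par}
Let $\ell_0,\ell_1,\ell_2$ be three parallel lines which form a plane. Then
\begin{equation}\label{omom}
(\om_{\ell_0})_1\om_{\ell_1}=\tfrac1{11}(\om_{\ell_0}+\om_{\ell_1}-\om_{\ell_2}),
\end{equation}
and $K_{\ell_1}$ has charge $0$ for $K_{\ell_0}$.
\end{lem}

\begin{proof}
Formula \eqref{omom} is immediate from Lemma \ref{3C}. Choose affine coordinates so that $\ell_j=\{e^{i,j}\mid i\in\F_3\}$, and identify $U$ with $U_{\ell_0}$ by $e^i\mapsto e^{i,0}$. Put $y_j^\pm=\sum_i\xi^{\pm i}e^{i,j}$. Lemma \ref{3C} gives
\[
(\om_{\ell_0})_1y_2^\pm=\tfrac1{11}y_2^\pm,\qquad (y_0^\pm)_1y_2^\pm=-\tfrac3{32}y_1^\mp .
\]
By Lemma \ref{weights}, only the charges $\pm6$ occur in the $\frac1{11}$-eigenspace of $(\om_{\ell_0})_1$. The operator $(y_0^\pm)_1$ preserves this eigenspace and adds $\pm6$ to the charge. Since $12\equiv-6\pmod9$, its image on this eigenspace has charge $\mp6$. Thus $y_1^\pm$ has charge $\pm6$. These two vectors generate $U_{\ell_1}$, so the charge induces the $\Z_3$-grading of $U_{\ell_1}$, whose part of degree $0$ is $K_{\ell_1}$.
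\end{proof}

\section{Affine VOA $L_{\hat\g}(9,0)$}

In this section we build the affine VOA $L_{\hat\g}(9,0)$ from a system of type $R$.

\begin{nota}
Let $B=L_{\widehat{sl}_2}(9,0)$, with standard generators $x^+,\gamma,x^-$ of weight one and conformal vector $\Omega$. It contains the full subVOA $A=K\otimes V_{\Z\gamma}$, where $(\gamma,\gamma)=18$ and we identify $\gamma$ with $\gamma(-1)\vac$. As $A$-modules,
\[
L(9,i)=\bigoplus_{m\in\Z_{18},\ m\equiv i\ (2)}N^i_m,\qquad N^i_m=M^i_m\otimes V_{\Z\gamma+m\gamma/18}
\]
(see \cite{ADJR}). The $N^i_m$ are pairwise inequivalent. The lowest weight of $L(9,i)$ is $i(i+2)/44$.

The \emph{defect} of the irreducible $A$-module $M^i_m\otimes V_{\Z\gamma+m'\gamma/18}$ is $m-m'\in\Z_9$, that is, the charge minus the eigenvalue of $\gamma_0$. The irreducible modules of defect $0$ are exactly the $N^i_m$. By Lemma \ref{dec}, a vertex algebra containing $A$ is graded by the defect.
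\end{nota}

\subsection{Adjoining currents}
The lifting of intertwining operators to a simple current extension is well known \cite{SY,CKM}. We use it to enlarge a vertex algebra whose conformal vector, if it has one, need not lie in $A$.

\begin{prop}\label{adjoin}
Let $X\supset A$ be a vertex algebra which has defect $0$. Then there is a $\Z_9$-graded vertex algebra $\tilde X$ whose part of degree $0$ is $X$, and which is generated by $X$ and a copy of $B$ extending $A$. The vectors $x^\pm$ have degree $\pm1$. Any grading of $X$ by an abelian group with $A$ in degree $0$ extends to $\tilde X$, compatibly with the $\Z_9$-grading and with $B$ in degree $0$.
\end{prop}

\begin{proof}
Write $X=\bigoplus N^i_m\otimes H^i_m$ with multiplicity spaces $H^i_m$. Define the $B$-module
\[
\tilde X=\bigoplus L(9,i)\otimes H^i_m,
\]
and let $\bigoplus N^i_{m+2r}\otimes H^i_m$ be its part of degree $r$. It contains $X$, and it contains $B$ as the submodule generated by $\vac$. It is spanned by the vectors $b_kv$ with $b\in B$ and $v\in X$.

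We first note a vanishing principle.
\begin{quote}
$(*)$ Let $D$ be a formal series in $z_1,\dots,z_s$ with coefficients in $\mathrm{End}\,\tilde X$ which kills $X$. Suppose that for each $b\in B$ there is $k$ with $\prod_i(w-z_i)^k[D,Y(b,w)]=0$. Then $D=0$.
\end{quote}
Indeed, $\prod_i(w-z_i)^kD\,Y(b,w)v=0$ for $v\in X$. Looking at the lowest power of $w$ gives $D\,Y(b,w)v=0$.

Next we extend the vertex operators of $X$. The fusion rule of $A$ of type $\binom{N^l_q}{N^i_m\,N^j_p}$ is $0$ unless $q\equiv m+p\pmod{18}$. In that case it equals the fusion rule $N_{i,j}^l$ of $B$, by Theorem \ref{para} and the multiplicativity of fusion rules for tensor products \cite{ADL}. Restriction of intertwining operators from $B$ to $A$ is injective \cite[Proposition 11.9]{DL}. Hence every intertwining operator among the $N^i_m$ extends to one among the $L(9,i)$.

Decompose $X=\bigoplus_\nu X_\nu$ into irreducible $A$-modules, and $\tilde X=\bigoplus_\nu\tilde X_\nu$ correspondingly. Apply Lemma \ref{dec} to each triple of summands, and extend the $\mathcal Y_a$ while keeping the $f_a$. For $u\in X$ we obtain a map $\tilde Y(u,z):\tilde X\to\prod_\nu\tilde X_\nu((z))$ which extends $Y(u,z)$ and is linear in $u$. By the commutator formula for intertwining operators,
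\[
(w-z)^k[Y(b,w),\tilde Y(u,z)]=0
\]
whenever $b\in B$, $k\geq0$ and $b_ju=0$ for all $j\ge k$. Thus, for $v\in X$,
\begin{equation}\label{ext}
\tilde Y(u,z)Y(b,w)v=(-z+w)^{-k}\left\{(w-z)^kY(b,w)Y(u,z)v\right\},
\end{equation}
where the first factor is expanded in nonnegative powers of $w$. The series in braces has coefficients in $\tilde X$, and its powers of $z$ and of $w$ are both bounded below. Hence $\tilde Y(u,z)$ maps $\tilde X$ into $\tilde X((z))$.

By $(*)$, the fields $\tilde Y(u,z)$ are mutually local, and for $u\in A$ they agree with the action of $B$. The operator $T-\Omega_0$ is an $A$-endomorphism of $X$. It acts on the spaces $H^i_m$ and so extends to a $B$-endomorphism $T'$ of $\tilde X$. Put $\tilde T=\Omega_0+T'$. Then $[\tilde T,Y(b,w)]=\partial_wY(b,w)$, and $(*)$ gives $[\tilde T,\tilde Y(u,z)]=\partial_z\tilde Y(u,z)$.

The existence theorem \cite[Theorem 5.7.1]{LL} now makes $\tilde X$ a vertex algebra with subalgebras $X$ and $B$. A grading of $X$ as in the statement grades the $H^i_m$, and hence $\tilde X$. By \eqref{ext}, the generating fields are homogeneous for both gradings.
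\end{proof}

\begin{lem}\label{499}
Let $\ell,\ell'$ be parallel lines of a system $E$, and let $S\subset\VA(E)$ be a subalgebra containing $K_\ell$ and $\om_{\ell'}$. Let $X$ be a vertex algebra which contains $S\otimes V_{\Z\gamma}$ and a copy of $B$ extending $K_\ell\otimes V_{\Z\gamma}$. Then $(\om_{\ell'})_1x^\pm=\frac4{99}x^\pm$.
\end{lem}

\begin{proof}
Let $\ell''$ be the third parallel line. By \eqref{omom}, the vectors
\[
p=\om_{\ell'}-\om_{\ell''},\qquad q=\om_{\ell'}+\om_{\ell''}-\tfrac1{11}\om_\ell
\]
lie in $S$ and have eigenvalues $\frac2{11}$ and $0$ for $(\om_\ell)_1$, hence also for $\Omega_1$. The operator $\Omega_1$ has no negative eigenvalue on $X$. Therefore $(x^\pm)_mp=(x^\pm)_mq=0$ for $m\ge1$, and skew symmetry gives $p_1x^\pm=q_1x^\pm=0$. Finally, $\om_{\ell'}=\frac1{22}\om_\ell+\frac12(p+q)$ and $(\om_\ell)_1x^\pm=\frac89x^\pm$.
\end{proof}

\subsection{The Serre relations}

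\begin{nota}\label{frame}
Let $E$ be of type $R$ and $V=\VA(E)$. Number the simple roots $\al_1,\dots,\al_n$ so that each node $j>1$ of the Dynkin diagram is joined to exactly one node $i<j$. Put $\ell_j=\ell_{\al_j}$, and choose isomorphisms $\iota_j:U\to U_{\ell_j}$ sending $\{e^0,e^1,e^2\}$ to $\ell_j$. Let $S=\VA(K_{\ell_1},\dots,K_{\ell_n})$. By \eqref{omom} and induction on the height, $S$ contains every $\om_{\ell_\al}$. We identify $P_{\al_j}$ with $K$ by means of the Chevalley generators of $\g$.
\end{nota}

A vertex algebra is \emph{indecomposable} if it is not a direct sum of two nonzero ideals. Theorem \ref{unique} will show that $V$ always has this property.

\begin{prop}\label{serre}
Suppose that $V$ is indecomposable. After replacing some of the $\iota_j$, $j>1$, by $\iota_j\tau_{e^0}$, there is an isomorphism $K_\g\to S$ which restricts to $\iota_j$ on $P_{\al_j}$ for all $j$. It sends $\om$ to $\om_E$.
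\end{prop}

\begin{proof}
Let $\Gamma$ be the even lattice with basis $\gamma_1,\dots,\gamma_n$ and $(\gamma_i,\gamma_j)=9(\al_i,\al_j)$. Put $X_0=S\otimes V_\Gamma$ and $A_j=K_{\ell_j}\otimes V_{\Z\gamma_j}$. Let $\Omega^j$ be the conformal vector of $A_j$. By Lemma \ref{par}, $X_0$ has charge $0$ for each $K_{\ell_j}$. Since $(\gamma_j,\Gamma)\subset9\Z$, it also has defect $0$ for each $A_j$.

\emph{Step 1.} We construct vertex algebras $X_0\subset X_1\subset\dots\subset X_n$ with the following properties. The algebra $X_j$ is generated by $X_{j-1}$ and a copy $B_j$ of $B$ extending $A_j$, with generators $x_j^\pm,\gamma_j$. It is graded by $\Z_9^j=\bigoplus_{i\le j}\Z_9\delta_i$, its part of degree $0$ is $X_0$, and $x_i^\pm$ has degree $\pm\delta_i$.

Suppose that $X_{j-1}$ is given. By Proposition \ref{adjoin}, it suffices to show that $x_i^\pm$ has defect $0$ for $A_j$ whenever $i<j$. A vector of $\C\otimes\Gamma$ orthogonal to $\gamma_i$ is killed by $(\Omega^i)_0$, so it commutes with $B_i$. Hence
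\begin{equation}\label{heis}
(\gamma_j)_mx_i^\pm=\pm\delta_{m,0}(\al_i,\al_j)x_i^\pm\qquad(m\ge0).
\end{equation}
If $(\al_i,\al_j)=0$, then $(\Omega^i)_0$ kills $A_j$. So $A_j$ commutes with $B_i$, and the defect is $0$.

Now let $i<j$ be the node joined to $j$. Let $X(d,m)$ be the subspace of $X_{j-1}$ of degree $d\delta_i$ and of charge $m$ for $K_{\ell_j}$. Note that $X(0,m)=0$ for $m\ne0$. By Lemmas \ref{499} and \ref{weights},
\[
x_i^\pm\in X(\pm1,1)+X(\pm1,-1).
\]
Consider the ideals $I_\pm=X(1,\pm1)\cdot X(-1,\mp1)$ of $X_0$. We have
\[
9\vac=(x_i^+)_1x_i^-\in I_++I_-,\qquad I_+\cdot I_-\subset X(0,2)\cdot X(0,-2)=0.
\]
Thus $X_0=I_+\oplus I_-$. The component $\epsilon$ of $\vac$ in $I_+$ satisfies $T\epsilon=0$ and $\epsilon_{-1}\epsilon=\epsilon$. It commutes with $\C\otimes\Gamma$, so it lies in $S$. Then $\epsilon_{-1}$ is a projection of $V$ which commutes with $T$ and all vertex operators. As $V$ is indecomposable, $\epsilon=0$ or $\vac$.

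Replacing $\iota_j$ by $\iota_j\tau_{e^0}$ if necessary, we may assume $I_-=X_0$. Then
\[
X(1,1)=I_-\cdot X(1,1)\subset X(1,-1)\cdot X(0,2)=0,
\]
and likewise $X(-1,-1)=0$. So $x_i^\pm$ has charge $\mp1$, and its defect is $0$ by \eqref{heis}. This completes the construction.

\emph{Step 2.} We determine the relations in $X_n$. Formula \eqref{heis} holds there for all $i,j$, with the same proof. If $(\al_i,\al_j)=0$, then $(\Omega^j)_0$ kills $B_i$, so $B_i$ and $B_j$ commute. If $i<j$ are joined, then
\[
(\Omega^j)_1x_i^\pm=\left(\tfrac4{99}+\tfrac1{36}\right)x_i^\pm=\tfrac3{44}x_i^\pm .
\]
Hence $x_i^\pm$ lies in the sum of the top levels of the $B_j$-submodules isomorphic to $L(9,1)$. Together with \eqref{heis}, this gives
\[
(x_j^+)_mx_i^\pm=(x_j^-)_mx_i^\pm=0\ \ (m\ge1),\qquad (x_j^\mp)_0x_i^\pm=0,\qquad \big((x_j^\pm)_0\big)^2x_i^\pm=0 .
\]
By skew symmetry, all but the last of these relations also hold with $i$ and $j$ interchanged. So does the last, because $x_j^\pm$ is then an extremal vector of weight $\mp1$ in an integrable $sl_2$-module.

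\emph{Step 3.} By Serre's theorem, the operators $(x_i^\pm)_0$ and $(\gamma_i)_0$ define a representation $\pi$ of $\g$ by derivations of $X_n$. Define a linear map $J:\g\to X_n$ by
\[
J(\al_i^\vee)=\gamma_i,\qquad J(x)=-\tfrac12\pi(x)J(\al^\vee)\quad(x\in\g_\al).
\]
It sends the Chevalley generators to the $x_i^\pm$. The $(x_i^\pm)_0$ are locally nilpotent, so
\[
r_i=\exp\big((x_i^+)_0\big)\exp\big(-(x_i^-)_0\big)\exp\big((x_i^+)_0\big)
\]
is an automorphism of $X_n$. Let $\bar r_i$ be the corresponding automorphism of $\g$. Then $r_i\pi(x)r_i^{-1}=\pi(\bar r_ix)$. The identity $r_iJ=J\bar r_i$ holds on $\al_i^\vee$ and on its orthogonal complement in $\h$, and therefore on $\g$.

We claim that, for $x,y\in\g$ and $m\geq 1$,
\[
J(x)_0=\pi(x),\qquad J(x)_mJ(y)=9\delta_{m,1}(x,y)\vac,\qquad \pi(x)J(y)=J([x,y]).
\]
In a simply laced root system, any pair of roots is conjugate under the Weyl group to a pair $(\pm\al_i,\pm\al_j)$, with independent signs and possibly $i=j$. Hence the first two formulas follow from Step 2. So does the third when $x$ or $y$ lies in $\h$, or when $x,y$ are root vectors for proportional roots. Finally, let $x\in\g_\al$ and $y\in\g_\be$ with $\al\ne\pm\be$. Choose $h\in\h$ with $\al(h)=0$ and $\be(h)=-1$. Then
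\[
\pi(x)J(y)=\pi(x)\pi(y)J(h)=\pi([x,y])J(h)=J([x,y]).
\]
This proves the claim. Moreover, $(J(x)_{-1})^{10}\vac=0$ for every root vector $x$, since this holds in $B_1$. Thus $J(\g)$ generates a copy of the simple VOA $L_{\hat\g}(9,0)$ \cite[Section 6.6]{LL}.

\emph{Step 4.} In this copy $P_{\al_j}=K_{\ell_j}$, so $S\subset K_\g$. Conversely, a vector of $L_{\hat\g}(9,0)$ of $\h$-weight $\sum m_i\al_i$ has degree $\sum m_i\delta_i$. So $K_\g$ lies in $X_0$ and commutes with $\C\otimes\Gamma$. Hence $K_\g=S$.

By Lemma \ref{omE}, the vector $\om_E-\om=(\om_E-\om_{\ell_j})-(\om-\om_{\al_j})$ commutes with each $K_{\ell_j}$. It is therefore central in $K_\g$, and so it is a multiple of $\vac$. Then $2\om_E=(\om_E)_1\om_E=\om_1\om=2\om$.
\end{proof}

\section{Parafermion VOA and the uniqueness of $W(R)$}

We now recover $\VA(E)$ from its subalgebra $K_\g$.

\begin{lem}\label{current}
In the situation of Proposition \ref{serre}, identify $S$ with $K_\g$. Then $\iota_j(y^\pm)$ generates a $K_\g$-submodule $N_j^\pm\cong K_\g(0,\pm3\al_j)$ of $V$.
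\end{lem}

\begin{proof}
Put $\al=\al_j$. Decompose $V$ into irreducible $K_\g$-modules, and let $v\in K_\g(\mu,\lambda)\subset L_{\hat\g}(9,\mu)$ be a nonzero component of $\iota_j(y^+)$. Then $v$ generates a $P_\al$-module isomorphic to $M^0_6$. By Lemma \ref{omE}, $(\om-\om_\al)_0v=0$.

Let $Z\subset L_{\hat\g}(9,\mu)$ be the common kernel of $(\om-\om_\al)_0$ and the operators $h(m)-\delta_{m,0}\lambda(h)$, where $m\ge0$, $h\in\h$ and $\al(h)=0$. It contains $v$, and it is a module for the copy of $B$ attached to $\al$. Choose an irreducible summand $L(9,i)$ of $Z$ in which $v$ has a nonzero component. This component lies in $M^i_m$ with $m=(\lambda,\al)$. Hence $M^i_m\cong M^0_6$, and so $M^i_{m-6}\cong K$.

The subspace $M^i_{m-6}$ of this summand lies in $K_\g(\mu,\lambda-3\al)$. Its vacuum vector is killed by $(\om_\al)_0$ and $(\om-\om_\al)_0$, hence by $\om_0$. Thus $K_\g(\mu,\lambda-3\al)\cong K_\g$, and Theorem \ref{para} gives $K_\g(\mu,\lambda)\cong K_\g(0,3\al)$.

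The subspace of weight $2$ of $K_\g(0,3\al)$ consists of vectors of $L_{\hat\g}(9,0)_3$ of $\h$-weight $3\al$. It is spanned by $x_\al(-1)^3\vac$, where $x_\al$ spans $\g_\al$. Since $\iota_j(y^+)$ has weight $2$, it generates a single copy of $K_\g(0,3\al)$. The proof for $y^-$ is the same.
\end{proof}

\begin{thm}\label{unique}
Let $E$ be a system of type $R$ in a vertex algebra. Then $\VA(E)$ is a simple VOA with conformal vector $\om_E$, and it is a $Q/3Q$-graded simple current extension of $K_\g$ of the form \eqref{WR}.

If $E'$ is another system of type $R$, then $\VA(E)\cong\VA(E')$ by an isomorphism sending $E$ to $E'$. More precisely, every bijection $E\to E'$ which induces a bijection of the lines extends to an isomorphism.
\end{thm}

\begin{proof}
First assume that $V=\VA(E)$ and $V'=\VA(E')$ are indecomposable. Since $\om_0=T$ on $V$, the vertex operators of $V$ are intertwining operators for $K_\g$. Hence the product of two simple current submodules is either $0$ or isomorphic to their fusion product. By \eqref{yy} and Lemma \ref{current},
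\[
N_j^\pm\cdot N_j^\pm=N_j^\mp,\qquad N_j^+\cdot N_j^-=K_\g .
\]
For $\lambda=\sum m_j\al_j$ with $0\le m_j\le2$, let $N^\lambda$ be the product which contains $m_j$ factors $N_j^+$ for each $j$, with $N^0=K_\g$. Then $N^\lambda\cdot N^{\lambda'}=N^{\lambda+\lambda'}$ for $\lambda,\lambda'\in Q/3Q$. In particular $N^\lambda\ne0$, so $N^\lambda\cong K_\g(0,3\lambda)$. These modules are inequivalent, and their sum is a subalgebra containing $\ell_1,\dots,\ell_n$, hence $E$. Thus $V=\bigoplus N^\lambda$, and $V$ is simple.

The same holds for $V'$, with isomorphisms $\iota_j'$. A simple current extension graded by a finite abelian group is determined by its homogeneous components, up to an isomorphism which is the identity in degree $0$ \cite[Proposition 5.3]{DM}. So there is an isomorphism $\phi:V\to V'$ with $\phi\iota_j=\iota_j'$ on $K$.

The subspace of weight $2$ of $N_j^\pm$ is one-dimensional, so $\phi\iota_j(y^\pm)\in\C\iota'_j(y^\pm)$. Thus $(\iota_j')^{-1}\phi\iota_j$ is an automorphism of $U$ which is trivial on $K$. It multiplies $y^\pm$ by $\xi^{\pm k_j}$ for some $k_j$. Composing $\phi$ with a character of $Q/3Q$, we obtain $\phi\iota_j=\iota_j'$ on $U$ for all $j$. In particular, $\phi(E)=E'$.

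Now let $\sigma:E\to E'$ be a bijection as in the statement. Use the lines $\sigma(\ell_\al)$ for $E'$, and start with the $\iota_j'$ defined by $\iota'_j(e^i)=\sigma\iota_j(e^i)$. The replacements made in Proposition \ref{serre} change neither $\iota_1,\iota_1'$ nor the images of $e^0$. So $\phi$ agrees with $\sigma$ on $\ell_1$ and on one point of each $\ell_j$. A line and a point outside it generate, under $\circ$, any plane containing them. Hence these points generate $E$, and $\phi|_E=\sigma$.

It remains to show that $V$ is always indecomposable. Otherwise $V$ has two distinct maximal ideals $\mathfrak m$ and $\mathfrak m'$. Any two elements of $E$ generate a simple subalgebra, so $E$ maps bijectively onto systems of type $R$ in $V/\mathfrak m$ and $V/\mathfrak m'$. These quotients are simple, hence indecomposable. By the previous paragraph, there is an isomorphism between them which sends $e+\mathfrak m$ to $e+\mathfrak m'$ for every $e\in E$. Since $E$ generates $V$, this forces $\mathfrak m=\mathfrak m'$, a contradiction.
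\end{proof}

\begin{rem}
For $R=A_2$, the theorem says that every plane generates the VOA $W$ of \cite{CL1}. It also shows that the full affine group $AGL_2(3)$ of the plane acts on $W$.
\end{rem}

\section{Classification of systems}

The following obstruction controls which systems can occur.

\begin{prop}\label{obstruct}
Let $\ell_1,\ell_2,\ell_3$ be parallel lines which form a plane in a system $E$. Then no line of $E$ is parallel to all three of them.
\end{prop}

\begin{proof}
Apply Theorem \ref{unique} and Proposition \ref{serre} to the plane. They identify $S=\VA(K_{\ell_1},K_{\ell_2})$ with $K(sl_3,9)$ so that $\om_{\ell_1}=\om_{\al_1}$ and $\om_{\ell_2}=\om_{\al_2}$. Comparing \eqref{omK} with Lemma \ref{omE} gives $\om_{\ell_3}=\om_{\al_1+\al_2}$.

Suppose that $\ell$ is parallel to all three lines. Let $V^0$ be the subalgebra of $\VA(E)$ of charge $0$ for $K_\ell$. It contains $S$ by Lemma \ref{par}. Apply Proposition \ref{adjoin} to $X=V^0\otimes V_{\Z\gamma}\supset K_\ell\otimes V_{\Z\gamma}$. By Lemma \ref{499}, the vector $x^+\in\tilde X$ satisfies
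\[
(\om_\al)_1x^+=\tfrac4{99}x^+\qquad\text{for }\al=\al_1,\ \al_2,\ \al_1+\al_2 .
\]
Take a nonzero component of $x^+$ in an irreducible $S$-summand $K_{sl_3}(\mu,\lambda)$ of $\tilde X$. By Lemma \ref{weights}, each of $(\lambda,\al_1)$, $(\lambda,\al_2)$ and $(\lambda,\al_1+\al_2)$ is congruent to $\pm1$ modulo $9$. This is impossible, as the third number is the sum of the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $E$ be $3C$-pure. Its lines form a Steiner triple system in which every point reflection $\tau_e$ is an automorphism, that is, a Hall triple system. Fix $o\in E$ and put $e+f=o\circ(e\circ f)$. Then $E$ is a commutative Moufang loop of exponent $3$, and $e\circ f=-e-f$. In such a loop, any two elements generate a group, and every finitely generated subloop is centrally nilpotent (see \cite{Br} and \cite[Chapter I]{Man}).

Suppose $|E|>9$. Choose a finitely generated subloop with more than $9$ elements. In it, choose a central element $z\ne o$, an element $a\notin\la z\ra$ and an element $b\notin\la z,a\ra$. Then $\la z,a,b\ra$ is an elementary abelian group of order $27$, so $E$ contains the affine space $\F_3^3$. Take three parallel lines which form a plane in this space, and a fourth line with the same direction. This contradicts Proposition \ref{obstruct}.

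Hence $|E|\le9$, and $E$ is a point, a line or a plane. All three occur, and Theorem \ref{unique} shows that a plane generates $W$.
\end{proof}

\begin{thm}\label{ADE}
Let $E$ be a finite connected system whose Miyamoto group $G$ has a normal $3$-subgroup $N\ne1$. Then $E$ is of type $R$ for some $R$.
\end{thm}

\begin{proof}
The group $G$ is transitive on $E$. The map $e\mapsto\tau_e\in G$ is injective, since $e=f\circ\tau_e(f)$ for any $f$ moved by $\tau_e$. So, for $e\neq f$, the order of $\tau_e\tau_f$ is $2$ if $e,f$ commute and $3$ if they are adjacent.

If $e\ne f$ lie in one $N$-orbit, then $\tau_e\tau_f\in N$. Hence they are adjacent, and $e\circ f=\tau_f\tau_e(e)$ lies in the same orbit. Thus the $N$-orbits are $3C$-pure systems, all of the same size, which is greater than $1$. If there is only one orbit, we are done by Theorem \ref{A}.

Let $O,O'$ be distinct orbits. The image of $\tau_e\tau_f$ in $G/N$ is the same for all $e\in O$ and $f\in O'$. It has order $2$ exactly when $e,f$ commute. So either all these pairs commute or all are adjacent. In the second case, $O''=\tau_e(O')=\tau_f(O)$ is a third orbit, and $O\cup O'\cup O''$ is a $3C$-pure system. Then $|O|=3$ by Theorem \ref{A}. Since $E$ is connected, this case does occur. Thus the orbits are lines, and any two of them are orthogonal or parallel.

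Let $R$ be the set of these lines equipped with a cyclic order. For $a\in R$, let $-a$ be the same line with the opposite order. Put $(a,\pm a)=\pm2$, and put $(a,b)=0$ for orthogonal lines. For parallel lines, put $(a,b)=-1$ if a translation of their plane carries $a$ to $b$, and $(a,b)=1$ otherwise. This symmetric pairing is $G$-invariant.

Suppose $(a,b)=-1$, and let $c$ be the third translate of $a$ in their plane. Note that $\tau_e(b)=-c$ for $e\in a$. We claim that
\[
(a,d)+(b,d)+(c,d)=0\qquad\text{for all }d\in R.
\]
This is clear if $d$ lies in the plane. Otherwise, by Proposition \ref{obstruct}, $d$ is orthogonal to one of the three lines, say $a$. Then $\tau_e$ fixes $d$ for $e\in a$, so $(b,d)=-(c,d)$. The claim follows.

Extend the pairing to the real vector space with basis $R$, and pass to the quotient by its radical. The set $R$ embeds in the quotient, because $(a,b)=2$ only for $a=b$. In the quotient, $-a$ is the negative of $a$, and $a+b+c=0$ for $a,b,c$ as above. So $R$ is a finite spanning set of vectors of norm $2$, with integral inner products, which is stable under its reflections. It is therefore a root system. It is irreducible because $E$ is connected, so the invariant form is positive definite and $R$ is simply laced. By construction, $E$ is of type $R$.
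\end{proof}

\section{Lattice VOA and the Moonshine VOA}

Let $M\cong\sqrt2E_8$ be a sublattice of an even lattice, and suppose that the chosen $2$-cocycle is trivial on $M$. Let $\om_M$ be the conformal vector of $V_M$, and let $M(4)$ be the set of vectors of norm $4$. For a character $\chi$ of $M$, the vector
\[
e(M,\chi)=\frac1{16}\om_M+\frac1{32}\sum_{v\in M(4)}\chi(v)e^v
\]
is an Ising vector \cite{DLMN,LYY}.

\subsection{Lattice VOA $V_{Q\otimes E_8}$}
The following realization is a direct extension of the constructions of Chen and Lam \cite{CL1,CL2}, which cover the root systems of type $A$.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorems \ref{ADE} and \ref{unique}, it suffices to find one system of each type $R$ and to compute its group. Let $\varepsilon_0$ be a bilinear $\Z_2$-valued cocycle for $E_8$. On $Q\otimes E_8$ we use the cocycle $(\al\otimes x,\be\otimes y)\mapsto(\al,\be)\varepsilon_0(x,y)$. Choose $\mathbf a\in E_8$ with $\{x\in E_8\mid(\mathbf a,x)\in3\Z\}\cong A_8$. For $\al\in R$ and $i\in\Z_3$, put
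\[
e_\al^i=e\big(\al\otimes E_8,\ \al\otimes x\mapsto\xi^{i(\mathbf a,x)}\big)=e_{-\al}^{-i}.
\]
Vectors attached to orthogonal roots commute. The nine vectors attached to a subsystem of type $A_2$ are those of \cite[Section 4]{CL1}. They form a plane, whose lines are the sets $\{e_\al^0,e_\al^1,e_\al^2\}$ and $\{e_\al^i,e_\be^j,e_{\al+\be}^{i+j}\}$. So the $e_\al^i$ form a system of type $R$, and
\[
\tau_{e_\al^i}(e_\be^j)=e_{\be-(\al,\be)\al}^{\,j-(\al,\be)i}.
\]
This is the action of the affine Weyl group $Q{:}\mathrm{Weyl}(R)$ on the affine roots $(\be,j)$, taken up to sign and with $j$ reduced modulo $3$. Its kernel is $Q\cap3Q^*$.
\end{proof}

\subsection{Leech lattice VOA}
Let $\Lambda$ be the Leech lattice and let $\nu$ be a fixed-point-free isometry of order $3$, with a lift $\hat\nu$ to $V_\Lambda$. By the $\Z_3$-orbifold construction \cite{CLS,ALY}, the fixed point algebra $V_\Lambda^{\hat\nu}$ is a subVOA of $V^\natural$. Ising vectors in $V_\Lambda^{\hat\nu}$ attached to $\nu$-stable copies of $\sqrt2E_8$ already appear in \cite{ALY}. We shall find a plane among them.

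\begin{nota}
Let $\mathcal O=\Z[\xi]$ and $\theta=\xi-\xi^{-1}$. A bar denotes reduction modulo $\theta$. Let $C\subset\F_3^4$ be the tetracode. It is self-dual, every nonzero word has exactly one zero entry, and two nonzero words vanish at the same place only if they are proportional.

Let $H$ be the $4\times4$ matrix over $\F_3$ with diagonal entries $1$ and all other entries $-1$. Put
\[
\mathcal C=\{(u+c,\,u-c,\,Hu)\mid u\in\F_3^4,\ c\in C\}.
\]
Since $H$ is symmetric and $H^2=1$, this code is self-dual, and it contains $(1^{12})$. A nonzero word has weight $6$ if $u=0$, and weight at least $\mathrm{wt}(u)+\mathrm{wt}(Hu)\ge4$ otherwise. So $\mathcal C$ is a ternary Golay code. By the construction of the complex Leech lattice \cite[Chapter 7]{CS}, $\Lambda$ contains
\[
L=\Big\{y\in\mathcal O^{12}\ \Big|\ \bar y\in\mathcal C,\ \sum_i y_i\in3\mathcal O\Big\},\qquad (y,y)=\tfrac23\sum_i|y_i|^2,
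\]
and we may take $\nu$ to be multiplication by $\xi$.
\end{nota}

We construct $V_\Lambda$ with the cocycle $(-1)^{(v,\nu v')}$, which has the required commutator because $1+\nu+\nu^2=0$. This cocycle is trivial on every $\nu$-stable copy of $\sqrt2E_8$. Every isometry $g$ commuting with $\nu$ has a lift $\hat g$ with $\hat ge^v=e^{gv}$.

\begin{lem}\label{lift}
Let $M\cong\sqrt2E_8$ be a $\nu$-stable sublattice of $\Lambda$. Let $t_M$ act as $-1$ on $M$ and as $1$ on $M^\perp$. Then $\tau_{e(M,1)}=\hat t_M$.
\end{lem}

\begin{proof}
The map $t_M$ commutes with $\nu$, and it preserves $\Lambda$ because $M^*=\frac12M$. On $(V_\Lambda)_1=\C\otimes\Lambda$, the operator $e(M,1)_1$ is $\frac1{16}$ times the projection onto $\C\otimes M$. So $\hat t_M\tau_{e(M,1)}$ is trivial on $(V_\Lambda)_1$, and it is given by a character $s$ of $\Lambda$. It commutes with $\widehat{-1}$ and $\hat\nu$, since both fix $e(M,1)$. Thus $s(-v)=s(v)=s(\nu v)$. This gives $s^2=s^3=1$, so $s=1$.
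\end{proof}

\begin{nota}
Let $F=\{y\in\mathcal O^4\mid\bar y\in C\}$. With the norm $\frac23\sum|y_i|^2$, it is the lattice $E_8$. For $c\in C$, write $\xi^c=\mathrm{diag}(\xi^{c_1},\dots,\xi^{c_4})$. For $c,u\in C$ and $y\in F$, put
\[
m_c(y)=(\xi^cy,\,-\xi^{-c}y,\,0),\qquad \chi_u(y)=\xi^{(\sum_i u_iy_i)/\theta}.
\]
Here the entries of codewords are lifted to $0,\pm1$, and the exponent is read in $\mathcal O/\theta\mathcal O=\F_3$. Then $\chi_u$ is a character of $F$ which is $\xi$-invariant and trivial on $3\mathcal O^4$, and $\chi_u\chi_v=\chi_{u+v}$.

The coordinates of $m_c(y)$ have sum $\theta\sum c_iy_i\in3\mathcal O$. Hence $M_c=m_c(F)$ is a $\nu$-stable copy of $\sqrt2E_8$ in $L$. We obtain $81$ Ising vectors
\[
e(c,u)=e(M_c,\chi_u\circ m_c^{-1})\in V_\Lambda^{\hat\nu}.
\]
\end{nota}

\begin{lem}\label{81}
Let $c,d,u,v\in C$.
\begin{enumerate}
\item $\tau_{e(c,u)}e(d,v)=e(-c-d,-u-v)$.
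\item If $c-d$ and $u-v$ are linearly independent, then $\la e(c,u),e(d,v)\ra=2^{-8}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $t_{M_c}(p,q,r)=(\xi^{2c}q,\xi^{-2c}p,r)$, so $t_{M_c}m_d(y)=m_{2c-d}(-y)$. By Lemma \ref{lift},
\[
\tau_{e(c,0)}e(d,v)=e(2c-d,-v).
\]
Extend the character $(p,q,r)\mapsto\chi_u(q-p)$ of $L$ to $\Lambda$, and let $s_u$ be the resulting automorphism of $V_\Lambda$. Since $-(\xi^d+\xi^{-d})y\equiv y$ modulo $3\mathcal O^4$, we have $s_ue(d,v)=e(d,u+v)$ for all $d,v$. Hence $\tau_{e(c,u)}=s_u\tau_{e(c,0)}s_u^{-1}$, and this sends $e(d,v)$ to $e(2c-d,2u-v)$.

(2) Let $i$ be the unique index with $c_i=d_i$. Then $u_i\ne v_i$. The complex span of $M_c$ has an orthonormal basis indexed by the four coordinates of $F$, and so does that of $M_d$. The hermitian product of the two $j$-th vectors is $\frac12(\xi^{c_j-d_j}+\xi^{d_j-c_j})$, and the other products vanish. The number $\la\om_{M_c},\om_{M_d}\ra$ is half the real trace of the product of the two orthogonal projections. Therefore
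\[
\la\om_{M_c},\om_{M_d}\ra=1+3\cdot\tfrac14=\tfrac74 .
\]
Next, $m_c(y)=m_d(y')$ holds exactly when $y=y'$ is supported on the coordinate $i$. The vectors of norm $4$ in $M_c\cap M_d$ thus come from the six $y$ with $y_i=\pm\xi^k\theta$. For these, $\chi_u(y)\chi_v(-y)=\xi^{\pm(u_i-v_i)}$. Hence
\[
\la e(c,u),e(d,v)\ra=\frac1{2^8}\cdot\frac74+\frac{3(\xi+\xi^{-1})}{2^{10}}=\frac1{2^8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $\varphi\in GL(C)\cong GL_2(3)$ without eigenvectors in $C$, and put
\[
E=\{e(c,\varphi c)\mid c\in C\}\subset V_\Lambda^{\hat\nu}\subset V^\natural .
\]
Let $e,f\in E$ be distinct. By Lemma \ref{81}, $\la e,f\ra=2^{-8}$, and $\tau_ef=\tau_fe$ is a third element of $E$. In particular, $\tau_e\tau_f$ has order $3$. The Ising vectors of $V^\natural$ are those attached to the $2A$-involutions \cite{M,Ho}, and they lie in its positive definite real form. So $E$ is a plane by Remark \ref{pos}. Theorem \ref{unique} gives $\VA(E)\cong W=W(A_2)$, and this VOA contains $W(A_1)=U_{3C}$.

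If $R$ has rank at least $3$, then a system of type $R$ contains two orthogonal lines. An embedding of $W(R)$ into $V^\natural$ would give a $2A$-involution commuting with a $3C$-element of the Monster. But an element of order $6$ whose square lies in $3C$ belongs to the class $6F$, and its cube lies in $2B$ \cite{ATLAS}. Hence there is no such embedding.
\end{proof}

\begin{rem}
Three noncollinear points generate the plane $E$. So the nine involutions generate a subgroup of the Monster which is a quotient of
\[
\la a,b,c\mid a^2,b^2,c^2,(ab)^3,(bc)^3,(ca)^3,(abac)^3\ra\cong3^{1+2}{:}2
\]
and which induces $3^2{:}2$ on $W$. The Monster has no subgroup $3^2{:}2$ of $3C$-pure type \cite{CL1}. Therefore this subgroup is $3^{1+2}{:}2$, and its center acts trivially on $W$.
\end{rem}

\end{document}
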